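\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\begin{document}
\title{\Large On the Storage--Download Tradeoff of Single Server PIR with Private Coded Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prompted by a question of Lu and Jafar, this work determines how the capacity of single server private information retrieval with private coded side information (PIR-PCSI) depends on the amount of side information. Their main theorem concerns a user who holds one linear combination of $M$ out of $K$ messages and wants one of those $M$. It gives the capacity as $\max(2/K,1/(K-M+1))$. We let the user observe $T$ combinations and keep only $\alpha$ messages' worth of data, selected before the demand is known. For $T=1$ we find the capacity for every $\alpha$, in all three variants of PIR-PCSI, which answers their question. Without a storage limit, we show that the capacity is $\max((T+1)/K,\,T/(K-M+T))$ for every $T<M$. With both features present, the tradeoff is quadratic: for every real $\rho\in[1,T]$, storage $\rho^2/(1+\rho)$ achieves rate $(1+\rho)/K$. In particular, one message's worth of storage achieves $2.618\ldots/K$ in place of $2/K$. For $M\geq4T$ and $K\geq4TM$, the download of this scheme is optimal up to a factor $1-(\rho-1)/(M+1)$ among schemes in which either the storage or the answers are linear. Among all schemes it is optimal up to a factor $2K/(K-M+1)$.
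\end{abstract}

\section{Introduction}
Private information retrieval (PIR) lets a user fetch one of $K$ messages from a database while hiding which one it wants \cite{CGKS}. Its capacity, the best ratio of message size to download, is known for replicated servers \cite{SJ}. With a single server and no other resource, the user has to download the whole database.

Kadhe et al.\ \cite{Kadhe} showed that side information changes this. Heidarzadeh, Kazemi and Sprintson \cite{HKS} then introduced PIR with private coded side information (PIR-PCSI). Here the user knows a linear combination of the messages in a random $M$-set $\cS$, and must hide both $\cS$ and the desired index $\theta$. They found the capacity when $\theta\notin\cS$ (PIR-PCSI-I), and when $\theta\in\cS$ (PIR-PCSI-II) with $M>(K+1)/2$. Lu and Jafar \cite{LJ} completed the second case by interference alignment. Their main theorem states that the supremum of the capacity over all finite fields is
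\begin{equation}\label{eq:LJ}
C^{\sup}_{\text{PCSI-II}}=\max\left(\frac2K,\frac1{K-M+1}\right).
\end{equation}
They also showed that the rate $2/K$ needs only half of the side information, and suggested using the freed space for further linear combinations. They left open the tradeoff between the size of the side information and the download, and specifically the capacity when only a fraction $\alpha$ of it is kept.

That tradeoff is our subject. The user observes $T$ combinations of the messages in $\cS$ and stores $\alpha$ messages' worth of data about them. Thus \eqref{eq:LJ} is the point $T=\alpha=1$. Table~\ref{tab:results} summarizes the results.

\begin{table}[h]
\centering
\caption{Download cost (reciprocal of rate) for PIR-PCSI-II}\label{tab:results}
\footnotesize
\begin{tabular}{|c|c|c|c|}
\hline
Combinations & Storage & Download & Status\\ \hline
$T=1$ & $\alpha=1$ & $\min(K/2,\,K-M+1)$ & Optimal \cite{HKS,LJ}\\ \hline
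Any $T$ & $\alpha\leq1/2$ & $K(1-\alpha)$ & Optimal, Thms.~\ref{thm:one}, \ref{thm:quad}\\ \hline
$T=1$ & $1/2\leq\alpha\leq1$ & $K/2-(2\alpha-1)(M-1-K/2)^+$ & Optimal, Thm.~\ref{thm:one}\\ \hline
Any $T$ & Unlimited & $\min\big(K/(T+1),\,(K-M+T)/T\big)$ & Optimal, Thm.~\ref{thm:many}\\ \hline
$T\geq2$ & $\rho^2/(1+\rho)$, $1\leq\rho\leq T$ & $K/(1+\rho)$ & Converses in Thm.~\ref{thm:quad}\\ \hline
\end{tabular}
\end{table}

The last row may be understood as follows. Suppose the user downloads one unit of every message. With several combinations it can find $\rho$ units of side information whose interference from each undesired message fits into that one unit. It then learns $1+\rho$ units of the desired message. However, the useful $\rho$ units change with $\theta$, which is unknown when the storage is filled. For large $M$ they can make up only a $1/\rho$ fraction of what is stored. A gain of $1+\rho$ therefore costs $\rho^2$ units of storage.

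Several of our tools come from earlier work. The schemes build on the Reed--Solomon queries of \cite{HKS}, the subfield alignment of \cite{LJ}, trace repair \cite{GW}, and asymptotic interference alignment \cite{CJ,CJMRS}. The fraction $T/(T+1)$ is familiar from interference channels with $T$ receive antennas \cite{GJ}. Field extensions serve as a source of channel diversity in \cite{KJ,HC}.

The quadratic converse is related to exact repair with $k=d=n-1$. The linear tradeoff for that problem is proved in \cite{PK} (see also \cite{Sasi}), and Tian \cite{Tian} has recently extended it to nonlinear codes. Our argument adapts the iterated subspace intersections of \cite{PK} and uses the copy construction of \cite{ZY}. Its basic inequality has the same form as the repair bound. Two additions are needed here. An answer may depend jointly and nonlinearly on all the messages, whereas a repair symbol depends on one node. Also, a refinement involving $T$ is needed to obtain the factor $K$ in the converse. Our proofs do not rely on the repair bounds.

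Section~\ref{sec:state} defines the problem and Section~\ref{sec:main} states three theorems. They are proved in Sections~\ref{sec:one}--\ref{sec:quad}. Section~\ref{sec:con} lists what remains open.

\emph{Notation:} We write $[a]=\{1,\dots,a\}$ and $x^+=\max(x,0)$. The characteristic of $\F_q$ is $p$, and $\Tr$ is the trace from $\F_q$ to $\F_p$. Entropies are normalized so that one message has entropy $1$.

\section{Problem Statement}\label{sec:state}
\subsection{PIR-PCSI with $T$ Linear Combinations}
The server holds independent messages $W_1,\dots,W_K$, uniform on $\F_q^L$. The support $\cS$ is a uniform $M$-subset of $[K]$. The coefficient matrix $\Lambda=(\lambda_{ti})$ has $T$ rows and $M$ columns, the latter indexed by $\cS$ in increasing order. It is uniform among the matrices over $\F_q$ whose $T\times T$ minors are all nonzero, and we consider only fields over which such matrices exist. The user observes $\cS$, $\Lambda$ and
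\begin{equation}
Y=(Y_1,\dots,Y_T),\qquad Y_t=\sum_{i\in\cS}\lambda_{ti}W_i.
\end{equation}
The index $\theta$ is uniform on $[K]\setminus\cS$ in PIR-PCSI-I, on $\cS$ in PIR-PCSI-II, and on $[K]$ in PIR-PCSI. The pair $(\theta,\cS)$, the matrix $\Lambda$ and the messages are independent. For $T=1$ this is the model of \cite{HKS,LJ}. For $T\geq2$ we treat PIR-PCSI-II. In PIR-PCSI-II we assume $T<M$, since otherwise $Y$ determines $W_\theta$.

\subsection{Storage Constrained Capacity}
As in \cite{LJ}, the user keeps $\cS$, $\Lambda$ and $Z=f_{\cS,\Lambda}(Y)$. The function $f_{\cS,\Lambda}$ does not depend on $\theta$, and $H(Z)\leq\alpha$ for each realization of $(\cS,\Lambda)$. The user forms a query $Q$ from $(\theta,\cS,\Lambda)$ and private randomness. The server returns an answer $\Delta\in\mathcal A_Q$, a function of $Q$ and the messages. We require
\begin{align}
&\text{[Privacy]}&& I(\theta,\cS;Q)=0,\\
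&\text{[Correctness]}&& H(W_\theta\mid\Delta,Z,Q,\theta,\cS,\Lambda)=0.
\end{align}
The download is $D=\mathbb E[\log_q|\mathcal A_Q|]/L$ and the rate is $1/D$. For PIR-PCSI-II, let $D_T(\alpha)$ be the infimum of $D$ over all fields, all $L$ and all schemes. The supremum capacity is $1/D_T(\alpha)$, and $\alpha=T$ imposes no limit. For $T=1$, define $D_{\rm I}(\alpha)$ and $D_{\rm PCSI}(\alpha)$ in the same way for the other two variants.

Call a scheme \emph{one-sided linear} if every $f_{\cS,\Lambda}$ is $\F_p$-linear, or if the answer to every query is $\F_p$-linear in the messages. The other side is arbitrary. Let $D_T^{\rm lin}(\alpha)$ be the infimum over these schemes. Our schemes are linear on both sides.

\begin{remark}\label{rmk:dilute}
Split long messages into blocks. Run a scheme on a rational fraction $\gamma$ of the blocks, with one common query, and download the other blocks in full. This turns $(\alpha,D)$ into $(\gamma\alpha,\gamma D+(1-\gamma)K)$. Hence, for $\alpha>0$, schemes approaching $(\alpha,D)$ show that $D_T(\alpha)\leq D$, even if their storage slightly exceeds $\alpha$.
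\end{remark}

\section{Main Results}\label{sec:main}
\subsection{One Combination, Any Storage}
\begin{theorem}\label{thm:one}
Let $T=1$ and $0\leq\alpha\leq1$. For PIR-PCSI-II,
\begin{equation}\label{eq:one}
D_1(\alpha)=\begin{cases}K(1-\alpha),&\alpha\leq1/2,\\ K/2-(2\alpha-1)(M-1-K/2)^+,&\alpha\geq1/2.\end{cases}
\end{equation}
For PIR-PCSI-I, $D_{\rm I}(\alpha)=K-M\alpha$. For PIR-PCSI,
\begin{equation}
D_{\rm PCSI}(\alpha)=\begin{cases}K-\alpha,&M=1,\\ K-\min\big(M\alpha,\,1+(M-2)\alpha\big),&M\geq2.\end{cases}
\end{equation}
\end{theorem}
The proof is in Section~\ref{sec:one}. Setting $\alpha=1$ in \eqref{eq:one} gives \eqref{eq:LJ}. For $M\geq3$, $D_{\rm PCSI}$ is strictly decreasing on $[0,1]$, so none of the side information is redundant. This settles the range $3\leq M\leq(K+2)/2$ left open in \cite{LJ}.

\subsection{Any Number of Combinations, Unlimited Storage}
\begin{theorem}\label{thm:many}
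For $1\leq T<M\leq K$, the supremum capacity of PIR-PCSI-II is
\begin{equation}
\frac1{D_T(T)}=\max\left(\frac{T+1}K,\frac T{K-M+T}\right).
\end{equation}
\end{theorem}
The proof is in Section~\ref{sec:many}. The first term is the maximum exactly when $K\geq(T+1)(M-T)$.

\subsection{Any Number of Combinations, Any Storage}
\begin{theorem}\label{thm:quad}
Let $2\leq T<M\leq K$. If $\alpha\leq1/2$, then $D_T(\alpha)=K(1-\alpha)$. If $\alpha=\rho^2/(1+\rho)$ for a real $\rho\in[1,T]$, then
\begin{align}
D_T(\alpha)\leq D_T^{\rm lin}(\alpha)&\leq\frac K{1+\rho},\label{eq:ach}\\
D_T^{\rm lin}(\alpha)&\geq\frac{K'}{1+\rho}\left(1-\frac{\rho-1}{M+1}\right),\label{eq:conlin}\\
D_T(\alpha)&\geq\frac{K-M+1}{2\alpha+1}.\label{eq:conall}
\end{align}
Here $K'=K$ if $M\geq4T$ and $K\geq4TM$, and $K'=K-M+1$ otherwise.
\end{theorem}
The proof is in Section~\ref{sec:quad}. Fix $T$ and $\alpha\geq1/2$, and let $M\to\infty$ with $K\geq4TM$. Theorems~\ref{thm:many} and~\ref{thm:quad} give
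\begin{equation}\label{eq:limit}
\frac K{D_T^{\rm lin}(\alpha)}\longrightarrow\min\left(T+1,\ 1+\frac\alpha2+\sqrt{\alpha+\frac{\alpha^2}4}\right).
\end{equation}
At $\alpha=1$ the limit is $(3+\sqrt5)/2$ for every $T\geq2$. So with the storage used in \eqref{eq:LJ}, a second combination raises the rate $2/K$ by about $31\%$, and further combinations give nothing more in this limit.

For unrestricted schemes, \eqref{eq:ach} and \eqref{eq:conall} differ by the factor $K/(K-M+1)$ times $(2\alpha+1)/(1+\rho)$. The second factor is always below $2$, and is below $1.15$ at $\alpha=1$.

The next example shows that \eqref{eq:conlin} needs a correction term depending on $M$.

\begin{example}
Let $M=3$, $T=2$, $\cS=\{i_1,i_2,i_3\}$, and let $b_1,b_2,b_3$ be a basis of $\F_{p^3}$ over $\F_p$. The cross product $(c_1,c_2,c_3)$ of the rows of $\Lambda$ is uniform on $(\F_q^\times)^3$. With $u_m=W_{i_m}/c_m$, the user knows all differences $u_m-u_{m'}$. It stores
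\[
\Tr(b_1(u_2-u_3)),\qquad\Tr(b_2(u_3-u_1)),\qquad\Tr(b_3(u_1-u_2)),
\]
so $\alpha=1$. For $\theta=i_1$ it downloads $\Tr(b_1u_1)$, $\Tr(b_3u_2)$ and $\Tr(b_2u_3)$, which then determine $u_1$. It also downloads the trace of a random nonzero multiple of every other message. The other demands are symmetric. The server sees $K$ independent uniform multipliers, and the rate is $3/K$.
\end{example}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}
\subsection{Converse}
We begin with a lemma for general $T$. Let $\pi$ be a uniform permutation of $[K]$, independent of $Q$ and the messages, and put
\begin{equation}
d_j=H\big(W_{\pi(j)}\mid\Delta,W_{\pi(1)},\dots,W_{\pi(j-1)},Q,\pi\big).
\end{equation}
By symmetry and because conditioning reduces entropy, $1\geq d_1\geq\dots\geq d_K\geq0$. The chain rule gives
\begin{equation}\label{eq:D}
D\geq H(\Delta\mid Q)=\sum_{j=1}^K(1-d_j).
\end{equation}

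\begin{lemma}\label{lem:profile}
Every scheme has $d_1\leq\alpha$. If $\Pr(\theta\notin\cS)>0$, then $d_{M+1}=0$. If $\Pr(\theta\in\cS)>0$ and $T<M$, then
\begin{equation}\label{eq:profile}
d_1+d_{M-T+1}+\dots+d_M\leq T.
\end{equation}
\end{lemma}
\begin{proof}
Fix a position $j$. Condition on $\theta\in\cS$ if $j\leq M$, and on $\theta\notin\cS$ if $j>M$. Draw $\pi$ uniformly subject to $\pi([M])=\cS$ and $\pi(j)=\theta$. By privacy, $\pi$ is uniform and independent of $Q$, and the law of $Q$ is unchanged. We may therefore argue for each realization of $(\theta,\cS,\Lambda,Q)$ and then average over this $\pi$.

Correctness gives $H(W_\theta\mid\Delta)\leq H(Z)\leq\alpha$. Under either conditioning, $\theta$ is uniform on $[K]$ and independent of $Q$, so $d_1\leq\alpha$. Correctness also gives $H(W_\theta\mid\Delta,W_\cS)=0$, and taking $j=M+1$ yields $d_{M+1}=0$.

Finally take $j=1$ and $B=\pi(\{M-T+1,\dots,M\})$. The pair $(Y,W_{\cS\setminus B})$ determines $W_B$, and $(Y,\Delta)$ determines $W_\theta$. Hence
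\[
H(W_B\mid\Delta,W_{\cS\setminus B})\leq H(Y\mid\Delta,W_\theta)=H(Y\mid\Delta)-H(W_\theta\mid\Delta)\leq T-H(W_\theta\mid\Delta).
\]
Averaging gives \eqref{eq:profile}.
\end{proof}

Consider PIR-PCSI-II. By monotonicity and \eqref{eq:profile}, the mean of $d_{M-T+1},\dots,d_K$ is at most $\min(d_1,1-d_1/T)$. Thus \eqref{eq:D} gives $D\geq\Phi(d_1)$, where
\begin{equation}\label{eq:Phi}
\Phi(a)=(M-T)(1-a)+(K-M+T)\max(1-a,\,a/T).
\end{equation}
The graph of $\Phi$ consists of the two segments joining
\begin{equation}\label{eq:corners}
(0,K),\qquad\left(\frac T{T+1},\frac K{T+1}\right),\qquad\left(1,\frac{K-M+T}T\right).
\end{equation}
For $T=1$, minimizing over $a\leq\alpha$ gives \eqref{eq:one} as a lower bound.

In the other two variants, $d_j=0$ for $j>M$, so $\sum_jd_j\leq M\alpha$. In PIR-PCSI with $M\geq2$ we also have $d_1+d_M\leq1$, so $\sum_jd_j\leq1+(M-2)\alpha$. Together with \eqref{eq:D}, this proves the converses.

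\subsection{Achievability}
Time sharing is not automatic, because two separately private queries built from the same $\Lambda$ could jointly reveal $\cS$. We give one query that supports all the corner points.

Take $q=p^2$ with $p\geq K$, an element $\zeta\in\F_q\setminus\F_p$, and distinct $\omega_1,\dots,\omega_K\in\F_p$. For $u\in\F_q^K$ put $\Sigma_m(u)=(\sum_k\omega_k^eu_k)_{0\leq e<m}$. If $A\subseteq[K]$ has size $K-m+1$, then $\Sigma_m(u)$ determines $\sum_{k\in A}c_k^Au_k$, where
\[
c_k^A=\prod_{l\notin A}(\omega_k-\omega_l)\in\F_p^\times.
\]
The query is a vector $s\in(\F_q^\times)^K$, and we write $u_k=s_kW_k$. For $k\notin\cS$, the user draws $s_k$ uniformly. For $i\in\cS$, it chooses $s_i$ as the unique value for which
\begin{equation}
Y=\begin{cases}\zeta u_\theta+\sum_{i\in\cS\setminus\{\theta\}}c_i^\cS u_i,&\theta\in\cS,\\[2pt] \zeta\sum_{i\in\cS}c_i^{\cS\cup\{\theta\}}u_i,&\theta\notin\cS.\end{cases}
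\end{equation}
Given $(\theta,\cS)$, each such $s_i$ is $\lambda_{1i}$ divided by a nonzero constant. So $s$ is uniform and the query is private.

Each of the $L$ symbol positions is handled in one of the following modes.
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Mode & Stored & Downloaded & $(\alpha,D)$ & Valid for\\ \hline
0 & nothing & all $u_k$ & $(0,K)$ & all $\theta$\\
1 & $\Tr Y$ & all $\Tr u_k$ & $(1/2,K/2)$ & $\theta\in\cS$\\
2 & $\Tr Y$ & all $\Tr u_k$, and $\Sigma_{K-M}\big((\Tr(\zeta u_k))_k\big)$ & $(1/2,K-M/2)$ & all $\theta$\\
3 & $Y$ & $\Sigma_{K-M}(u)$ & $(1,K-M)$ & $\theta\notin\cS$\\
4 & $Y$ & $\Sigma_{K-M+1}(u)$ & $(1,K-M+1)$ & all $\theta$\\ \hline
\end{tabular}
\end{center}
In modes 1 and 2, the user cancels the interference in $\Tr Y$ and obtains $\Tr(\zeta u_\theta)$. Together with $\Tr u_\theta$, this determines $u_\theta$. In modes 3 and 4, subtraction leaves $c_\theta^{\cS\cup\{\theta\}}u_\theta$ if $\theta\notin\cS$. In mode 4 it leaves $(\zeta-c^\cS_\theta)u_\theta$ if $\theta\in\cS$. Both coefficients are nonzero.

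Mix modes 0, 1, 4 for PIR-PCSI-II, modes 0, 3 for PIR-PCSI-I, and modes 0, 2, 4 for PIR-PCSI with $M\geq2$. For PIR-PCSI with $M=1$ use modes 0, 3, noting that $Y$ itself gives $W_\theta$ when $\theta\in\cS$. These mixtures attain the stated curves.\hfill$\square$

\section{Proof of Theorem \ref{thm:many}}\label{sec:many}
\subsection{Converse}
The minimum of $\Phi$ on $[0,1]$ is attained at one of the points \eqref{eq:corners}. Hence $D\geq\min\big(K/(T+1),(K-M+T)/T\big)$.

\subsection{Achievability}
The case $T=1$ follows from Theorem~\ref{thm:one}. For $T\geq2$, download $K/(T+1)$ is the case $\rho=T$ of \eqref{eq:ach}, which is proved in Section~\ref{sec:quadach}. It remains to approach $(K-M+T)/T$.

Both schemes use $L=1$ and $q=p^n$, with $p$ fixed and $n\to\infty$. They share two lemmas. Given $(\theta,\cS)$, call $(\Lambda,Q)$ \emph{good} if $(Z,\Delta)$ determines $W_\theta$ for all values of the messages.

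\begin{lemma}\label{lem:exact}
Suppose a sequence of protocols with $q\to\infty$ has the following properties when $\Lambda$ is a uniform matrix in $\F_q^{T\times M}$. For each $(\theta,\cS)$, the law of $Q$ is within total variation $o(1)$ of one common law, and $(\Lambda,Q)$ is good with probability $1-o(1)$. Then the protocols can be made exactly private and correct for the actual law of $\Lambda$. The storage is unchanged, and the download is at most $o(1)$ more than the largest original answer size.
\end{lemma}
\begin{proof}
A uniform matrix has a vanishing $T\times T$ minor with probability $O(1/q)$, so both properties also hold for the actual law. Let $P_{\theta,\cS}(Q)$ be the probability, given $(\theta,\cS)$, that the query is $Q$ and the pair is good. Put $P_*(Q)=\min_{\theta,\cS}P_{\theta,\cS}(Q)$. The number of pairs $(\theta,\cS)$ is fixed, so $\sum_QP_*(Q)=1-o(1)$.

When its pair is good, the user sends $Q$ with probability $P_*(Q)/P_{\theta,\cS}(Q)$. In every other case it requests the whole database. Then $Q$ is sent with probability $P_*(Q)$ regardless of $(\theta,\cS)$, and decoding never fails.
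\end{proof}

Let $\sigma_1,\dots,\sigma_r$ be automorphisms of $\F_q$, and let the elements $g_{j\ell}\in\F_q$ be independent and uniform. For $f\in\F_q^r$ and $z\in\F_q$, define the $\F_p$-bilinear pairing
\begin{equation}\label{eq:pair}
\langle f,z\rangle_j=\Tr\sum_{\ell=1}^rf_\ell\,\sigma_\ell(g_{j\ell}z).
\end{equation}

\begin{lemma}\label{lem:spread}
Let $\mathcal G\subseteq\F_q^r$ be an $\F_p$-subspace of dimension $d\geq1$, independent of the $g_{j\ell}$, and let $J=\lceil(n+\sqrt n)/d\rceil$. With probability at least $1-p^{-\sqrt n}$, the values $\langle f,z\rangle_j$ for $f\in\mathcal G$ and $j\in[J]$ determine $z$.
\end{lemma}
\begin{proof}
For $z\neq0$, the vectors $(\sigma_\ell(g_{j\ell}z))_\ell$ are independent and uniform. The trace form is nondegenerate, so all the values vanish with probability $p^{-Jd}$. Take a union bound over $z$.
\end{proof}

Privacy will hold for every value of the $g_{j\ell}$. So, by averaging, we may fix them as public constants for which the failure probability is $o(1)$ for all $(\theta,\cS)$. Whenever a space of pairings is stored or sent, only the values on a basis are needed.

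\emph{Query.} Let $m=K-M+T$, and let $\Lambda$ be uniform with columns $\lambda_i$. The query is an $m\times K$ matrix $G$ with columns $G_k$. For each $M$-set $A$, a public rule selects a $T\times m$ matrix $B_A$ of rank $T$ such that $B_AG_k=0$ for all $k\notin A$. The rule looks only at those $K-M$ columns.

The user first draws the columns outside $\cS$ uniformly, which fixes $B_\cS$. For $i\in\cS\setminus\{\theta\}$ it draws $G_i$ uniformly subject to $B_\cS G_i=\lambda_i$. It draws $G_\theta$ uniformly. Then $G$ is uniform for every $(\theta,\cS)$. Writing $W$ for the column of all messages, we have
\begin{equation}\label{eq:resid}
Y-B_\cS GW=\xi W_\theta,\qquad\xi=\lambda_\theta-B_\cS G_\theta.
\end{equation}
The vector $\xi$ is uniform on $\F_q^T$ and independent of $G$.

\emph{Answer.} Let $\cV_h\subseteq\F_q$ be the $\F_p$-span of all products of at most $h$ entries of the matrices $B_A$, over all $A$. Then $1\leq\dim\cV_h\leq(h+1)^b$, where $b=Tm\binom KM$. Fix $\eta>0$. Because this growth is polynomial, there is an $h$, bounded in terms of $b$ and $\eta$, with
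\[
\dim\cV_{h+1}\leq(1+\eta)\dim\cV_h.
\]
Take the least such $h$, which is a function of $G$. Use \eqref{eq:pair} with $r=1$ and $\sigma_1$ the identity, and take $J$ from Lemma~\ref{lem:spread} with $d=T\dim\cV_h$. The server sends $\langle v,(GW)_u\rangle_j$ for $v\in\cV_{h+1}$, $u\in[m]$ and $j\in[J]$. The download is at most $(1+\eta)m/T+o(1)$.

\emph{Decoding.} Each entry of $B_\cS$ multiplies $\cV_h$ into $\cV_{h+1}$. By \eqref{eq:resid}, the user can therefore compute $\langle f,W_\theta\rangle_j$ for all $f\in\xi_1\cV_h+\dots+\xi_T\cV_h$. This sum is direct except with probability at most $|\cV_h|^T/q=o(1)$. Lemmas~\ref{lem:spread} and~\ref{lem:exact} now apply. Letting $\eta\to0$ completes the proof.\hfill$\square$

\section{Proof of Theorem \ref{thm:quad}}\label{sec:quad}
For $\alpha\leq1/2$, the converse follows from $d_1\leq\alpha$ and \eqref{eq:D}. Achievability follows from \eqref{eq:ach} at $\rho=1$ and Remark~\ref{rmk:dilute}. We now prove \eqref{eq:ach}--\eqref{eq:conall}.

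\subsection{Converse for Arbitrary Schemes}
The converses compare all $M$ demands against the same stored data. Fix $(\cS,\Lambda)$ and an ordering of $\cS$, and rename the messages in $\cS$ as $W_1,\dots,W_M$ in that order. Write $W_{>i}=(W_{i+1},\dots,W_M)$, and similarly $W_{\geq i}$ and $W_{\leq i}$. Write $W_{-i}$ for the $M-1$ messages of $\cS$ other than $W_i$. For each $j\in[M]$, fix a query that can occur for demand $W_j$, and let $\Delta_j$ be its answer. Then $(Z,\Delta_j)$ determines $W_j$. Put
\begin{equation}
\delta_{ij}=I(W_i;\Delta_j\mid W_{-i}),\qquad\varepsilon_j=I(W_j;\Delta_j).
\end{equation}

We will average over $(\cS,\Lambda)$, over a uniform ordering, and over queries drawn as in the scheme. As in Lemma~\ref{lem:profile}, privacy makes the $j$th query independent of the ordered support. So every $\delta_{ij}$ has mean $\delta:=1-d_M$, and every $\varepsilon_j$ has mean $\varepsilon:=1-d_1\leq\delta$. By \eqref{eq:D},
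\begin{equation}\label{eq:Ddelta}
D\geq(M-1)\varepsilon+(K-M+1)\delta.
\end{equation}

The bound \eqref{eq:conall} is a cut-set argument in the manner of \cite{DGWWR}. Independence of the messages gives
\[
H(W_j\mid Z,W_{>j})\leq I(W_{\leq j};\Delta_j\mid W_{>j})\leq\sum_{i\leq j}\delta_{ij}.
\]
Also $\sum_{j\leq m}I(W_j;Z\mid W_{>j})\leq\alpha$ for every $m\leq M$. After averaging, these give $m-\binom{m+1}2\delta\leq\alpha$.

If $2\alpha\leq M$, take $m=\lceil2\alpha\rceil$. Then $\delta\geq1/(2\alpha+1)$, because
\[
(2m-2\alpha)(2\alpha+1)-m(m+1)=(m-2\alpha)(2\alpha+1-m)\geq0.
\]
If $2\alpha>M$, then \eqref{eq:profile} gives $\delta\geq1/(T+1)\geq1/(2\alpha+1)$. In both cases \eqref{eq:Ddelta} yields \eqref{eq:conall}.

\subsection{Converse for One-Sided Linear Schemes}
We reveal information about each message in rounds. A round costs at most $\alpha$ in total. The information that an answer carries about a message is spent only once over all rounds.

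\begin{lemma}\label{lem:rounds}
For a one-sided linear scheme there are random variables $V_i^\tau$, for $i\in[M]$ and $\tau\geq0$, with the following properties. Each $V_i^0$ is constant, and $V_i^\tau$ contains $V_i^{\tau-1}$. The sequence $(V_i^\tau)_\tau$ is generated from $W_i$ and independent randomness used only for $i$. Writing $V^\tau=(V_1^\tau,\dots,V_M^\tau)$ and
\[
\gamma_i^\tau=I(W_i;Z\mid W_{>i},V^{\tau-1}),\qquad\delta_{ij}^\tau=I(V_i^\tau;\Delta_j\mid V_i^{\tau-1},W_{-i}),
\]
we have, for all $i,j$ and $\tau\geq1$,
\begin{align}
I(W_i;V_i^\tau\mid V_i^{\tau-1})&=\gamma_i^\tau,\label{eq:P1}\\
I(W_i;Z\mid W_{>i},V^{\tau-1},\Delta_j)&\geq\gamma_i^\tau-\delta_{ij}^\tau.\label{eq:P2}
\end{align}
\end{lemma}
\begin{proof}
We use induction on $\tau$. Write $X=(W_{>i},V^{\tau-1})$.

\emph{Linear storage.} Here $Z=\sum_i\phi_i(W_i)$ for $\F_p$-linear maps $\phi_i$. Inductively, $V_i^{\tau-1}$ is a linear function of $W_i$, with kernel $N_i$. Put $\Gamma_i=\sum_{l\leq i}\phi_l(N_l)$ and $\Gamma_0=0$, and define
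\[
V_i^\tau=\big(V_i^{\tau-1},\ \phi_i(W_i)\bmod\Gamma_{i-1}\big).
\]
Given $X$, the variable $Z$ is uniform on a coset of $\Gamma_i$. Given $(X,W_i)$, it is uniform on a coset of $\Gamma_{i-1}$. So both sides of \eqref{eq:P1} equal $L^{-1}\log_q|\Gamma_i/\Gamma_{i-1}|$.

Moreover, $V_i^\tau$ is a function of $W_i$ and also a function of $(Z,X)$. Hence
\[
I(W_i;Z\mid X,\Delta_j)\geq H(V_i^\tau\mid X,\Delta_j)\geq H(V_i^\tau\mid V_i^{\tau-1},W_{-i},\Delta_j)=\gamma_i^\tau-\delta_{ij}^\tau.
\]

\emph{Linear answers.} Let $E=(Z,W_{>i},(V_l^{\tau-1})_{l\neq i})$. Using fresh randomness, draw $E'$ from the conditional law of $E$ given $(W_i,V_i^{\tau-1})$, and set $V_i^\tau=(V_i^{\tau-1},E')$. For every function $A$ of $W_i$,
\begin{equation}\label{eq:copy}
I(A;V_i^\tau\mid V_i^{\tau-1})=I(A;E\mid V_i^{\tau-1})=I(A;Z\mid X).
\end{equation}
Taking $A=W_i$ gives \eqref{eq:P1}.

Now write $\Delta_j=\psi+\sum_l\psi_l(W_l)$, where $\psi$ is the contribution of the messages outside $\cS$. It is uniform on a subspace $\Gamma$. Let $A=\psi_i(W_i)\bmod\Gamma$. Then $(\Delta_j,W_{-i})$ determines $A$, and $\Delta_j$ depends on $W_i$ only through $A$. So $\delta_{ij}^\tau$ equals the quantity in \eqref{eq:copy}, and $\Delta_j$ is independent of $W_i$ given $(X,A)$. Therefore
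\[
I(W_i;Z\mid X,\Delta_j)\geq I(W_i;Z\mid X,\Delta_j,A)\geq I(W_i;Z\mid X,A)=\gamma_i^\tau-\delta_{ij}^\tau.\qedhere
\]
\end{proof}

The chain rule gives $\sum_i\gamma_i^\tau=H(Z\mid V^{\tau-1})\leq\alpha$. With \eqref{eq:P1} and data processing, we obtain
\begin{equation}\label{eq:budget}
\sum_{j=1}^MH(W_j\mid V_j^\tau)\geq M-\tau\alpha,\qquad\sum_{\tau\geq1}\delta_{ij}^\tau\leq\delta_{ij}.
\end{equation}
Since $Z$ is a function of $W_1,\dots,W_M$, we have $H(Z\mid W_{\geq j},V^{\tau-1})=\sum_{i<j}\gamma_i^\tau$. The same chain rule holds after conditioning on $\Delta_j$. Subtracting the two and using \eqref{eq:P2} gives
\begin{equation}\label{eq:flux}
I(Z;\Delta_j\mid W_{\geq j},V^{\tau-1})\leq\sum_{i<j}\delta_{ij}^\tau.
\end{equation}
By \eqref{eq:P1}, correctness and \eqref{eq:flux},
\begin{align}
H(W_j\mid V_j^\tau)&=H(W_j\mid Z,W_{>j},V^{\tau-1})\notag\\
&=I(W_j;\Delta_j\mid Z,W_{>j},V^{\tau-1})\notag\\
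&\leq I(W_j;\Delta_j\mid W_{>j},V^{\tau-1})+I(Z;\Delta_j\mid W_{\geq j},V^{\tau-1})\notag\\
&\leq\delta_{jj}+\sum_{i<j}\delta_{ij}^\tau.\label{eq:I}
\end{align}
The last step also uses the independence of the pairs $(W_l,V_l^{\tau-1})$.

When $j>\tau T$, we can replace $\delta_{jj}$ by $\varepsilon_j$. To see this, we show by induction on $\tau$ that $V_i^\tau$ is independent of $W_i$ for $i>\tau T$. Suppose this holds for $\tau-1$, and let $\tau T<M$. The $T$ messages in positions $(\tau-1)T+1,\dots,\tau T$ are then uniform, and independent of $V^{\tau-1}$ and the other messages. Their columns in $\Lambda$ form an invertible matrix. Thus $Y$, and hence $Z$, is independent of $(W_{>\tau T},V^{\tau-1})$. This gives $\gamma_i^\tau=0$ for $i>\tau T$, and \eqref{eq:P1} completes the induction.

For $j>\tau T$, the same independence gives
\[
1-\varepsilon_j=I(W_j;Z\mid\Delta_j)\leq I(Z;\Delta_j,W_{\geq j},V^{\tau-1})=I(Z;\Delta_j\mid W_{\geq j},V^{\tau-1}).
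\]
Hence, by \eqref{eq:flux},
\begin{equation}\label{eq:II}
H(W_j\mid V_j^\tau)=1\leq\varepsilon_j+\sum_{i<j}\delta_{ij}^\tau\qquad(j>\tau T).
\end{equation}

Fix $R\geq1$ and sum over $j\in[M]$ and $\tau\in[R]$, using \eqref{eq:II} when $j>\tau T$ and \eqref{eq:I} otherwise. Apply \eqref{eq:budget} and average. The result is
\begin{equation}\label{eq:key}
RM-\binom{R+1}2\alpha\leq\nu\varepsilon+(\Omega-\nu)\delta,
\end{equation}
where $\Omega=RM+\binom M2$ and $\nu=\sum_{\tau=1}^R(M-\tau T)^+$.

Choose $R=\lfloor M/\rho\rfloor\geq1$, and put $u=M-\rho R\in[0,\rho)$. Since $\alpha=\rho^2/(1+\rho)$,
\[
(1+\rho)\left(RM-\binom{R+1}2\alpha\right)-\Omega=\frac{u(\rho-u)-(\rho-1)M}2\geq-\frac{(\rho-1)M}2.
\]
As $\Omega\geq M(M+1)/2$, inequality \eqref{eq:key} implies
\begin{equation}\label{eq:mix}
\frac\nu\Omega\,\varepsilon+\left(1-\frac\nu\Omega\right)\delta\geq\frac1{1+\rho}\left(1-\frac{\rho-1}{M+1}\right).
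\end{equation}
The left side is at most $\delta$. So \eqref{eq:Ddelta} proves \eqref{eq:conlin} with $K'=K-M+1$.

Finally suppose $M\geq4T$ and $K\geq4TM$. Since $R\geq\lfloor M/T\rfloor$, summing the arithmetic progression gives $\nu\geq M(M-T)/(2T)$. Since $R\leq M$, we have $\Omega\leq3M^2/2$. Hence
\[
\frac\nu\Omega\geq\frac{M-T}{3TM}\geq\frac1{4T}\geq\frac{M-1}K.
\]
Because $\varepsilon\leq\delta$, \eqref{eq:Ddelta} now shows that $D/K$ is at least the left side of \eqref{eq:mix}. This proves \eqref{eq:conlin} with $K'=K$.

\subsection{Achievability}\label{sec:quadach}
By Remark~\ref{rmk:dilute} and continuity, it suffices to treat rational $\rho$. Write $\rho=T\kappa/r$ with positive integers $\kappa\leq r$. Fix a prime $p>r$ and a Reed--Solomon code $\cC\subseteq\F_p^r$ of dimension $\kappa$. For an $\F_p$-space $\cP$ of polynomials, we regard $\cP\otimes\cC$ as the vectors in $\cP^r$ that satisfy the parity checks of $\cC$. The next lemma selects the part of the storage that serves one demand.

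\begin{lemma}\label{lem:select}
Let $y_1^\ell=1$, and let $y_t^\ell$ be indeterminates for $2\leq t\leq T$ and $\ell\in[r]$. Every subspace $\cP\subseteq\F_p[y]$ of finite dimension $N$ contains a subspace $\cU$ with $\dim\cU\geq N/\rho-T\kappa-2$ such that
\begin{equation}
\beta(f_1,\dots,f_T)=\Big(\sum_{t=1}^Ty_t^\ell f_{t\ell}\Big)_{\ell\in[r]}
\end{equation}
is injective on $(\cU\otimes\cC)^T$.
\end{lemma}
The proof is in the Appendix.

\emph{Polynomials.} Fix a large integer $h$ and an integer $e$ with $p^e>h$. Let $L=1$ and $q=p^n$, and use \eqref{eq:pair} with $\sigma_\ell(z)=z^{p^{e\ell}}$. Let $\Lambda$ be uniform. We discard the event that some $\lambda_{1i}$ is zero, which has probability $O(1/q)$: on that event nothing is stored and the pair $(\Lambda,Q)$ counts as not good. Put $x_{ti}=\lambda_{ti}/\lambda_{1i}$. The $\lambda_{1i}$ and the $x_{ti}$ with $t\geq2$ are then independent and uniform on $\F_q^\times$ and $\F_q$, respectively.

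Introduce indeterminates $X_{ti}^\ell$ for $2\leq t\leq T$, $i\in\cS$ and $\ell\in[r]$, and put $X_{1i}^\ell=1$. Inside a pairing, polynomials are always evaluated at $X_{ti}^\ell=\sigma_\ell(x_{ti})$. We use the following spaces over $\F_p$.
\begin{itemize}
\item $\mathcal E$ consists of the polynomials of degree less than $h$ in each indeterminate.
\item $\cP\subseteq\mathcal E$ consists of those involving only $y_t^\ell:=X_{t\theta}^\ell$. Its dimension is $N=h^{(T-1)r}$.
\item $\cV_h$ consists of the polynomials in the remaining indeterminates, of degree less than $h$ in each.
\end{itemize}
Thus $\mathcal E=\cV_h\cP$, where a product of spaces means the span of all products. The space $\mathcal E$ does not depend on $\theta$. Take $\cU\subseteq\cP$ from Lemma~\ref{lem:select}, and put
\begin{equation}
d=(T\kappa+r)\dim\cV_h\dim\cU,\qquad J=\lceil(n+\sqrt n)/d\rceil.
\end{equation}

\emph{Storage.} The user stores $\langle f,Y_t\rangle_j$ for $f\in\mathcal E\otimes\cC$, $t\in[T]$ and $j\in[J]$. None of this depends on $\theta$.

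\emph{Query.} The user sets $s_i=\lambda_{1i}$ for $i\in\cS\setminus\{\theta\}$, and draws every other $s_k$, including $s_\theta$, uniformly from $\F_q^\times$. It sends $(s_1,\dots,s_K)$. It also sends the $M$ columns $(x_{ti})_{t\geq2}$ without their indices, placing the column of $\theta$ first and the others in increasing order. All these entries are independent and uniform for every $(\theta,\cS)$.

\emph{Answer.} The server sends $\langle f,s_kW_k\rangle_j$ for $f\in(\cV_{h+1}\cU)^r$, $k\in[K]$ and $j\in[J]$. To evaluate $f$, it needs only the list of columns in the query.

\emph{Decoding.} Take $f_1,\dots,f_T\in(\cV_h\cU)\otimes\cC$. These lie in $\mathcal E\otimes\cC$, so the user knows
\begin{equation}
\sum_{t=1}^T\langle f_t,Y_t\rangle_j=\sum_{i\in\cS}\Big\langle\Big(\sum_tX_{ti}^\ell f_{t\ell}\Big)_\ell,\ \lambda_{1i}W_i\Big\rangle_j.
\end{equation}
For $i\neq\theta$, the first argument lies in $(\cV_{h+1}\cU)^r$ and $\lambda_{1i}=s_i$. Those terms were downloaded. Subtracting them leaves $\langle\beta(f),\lambda_{1\theta}W_\theta\rangle_j$, where $f=(f_1,\dots,f_T)$. The user also has $\langle f',s_\theta W_\theta\rangle_j$ for every $f'\in(\cV_h\cU)^r$. It therefore knows the pairing of $W_\theta$ with each vector
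\begin{equation}\label{eq:vectors}
\big(\beta(f)_\ell\,\sigma_\ell(\lambda_{1\theta})+f'_\ell\,\sigma_\ell(s_\theta)\big)_{\ell\in[r]}\in\F_q^r.
\end{equation}

The pairs $(f,f')$ form an $\F_p$-space of dimension $d$. We claim that the map from $(f,f')$ to \eqref{eq:vectors} is injective with probability $1-O(1/q)$.

By Lemma~\ref{lem:select}, $\beta$ is injective on $((\cV_h\cU)\otimes\cC)^T$, because $\cV_h$ uses different indeterminates from $\cU$ and $\beta$. So a nonzero pair $(f,f')$ has $(\beta(f)_\ell,f'_\ell)\neq(0,0)$ for some $\ell$. These polynomials have degree at most $h<p^e$ in each indeterminate. The substitution $X_{ti}^\ell=x_{ti}^{p^{e\ell}}$ thus keeps their monomials distinct. The $\ell$th entry of \eqref{eq:vectors} is then a nonzero polynomial in the independent variables $x_{ti}$, $\lambda_{1\theta}$ and $s_\theta$, of degree bounded independently of $n$. The Schwartz--Zippel lemma and a union bound over the $p^d$ pairs prove the claim.

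Lemma~\ref{lem:spread} now shows that $(\Lambda,Q)$ is good with probability $1-o(1)$. Lemma~\ref{lem:exact} makes the scheme exactly private and correct.

\emph{Cost.} The storage has at most $JT\kappa N\dim\cV_h$ symbols of $\F_p$, and the answer has at most $JKr\dim\cU\dim\cV_{h+1}$. Divide by $n$ and let $n\to\infty$. Since $T\kappa=\rho r$, the two bounds become
\begin{equation}
\frac\rho{1+\rho}\cdot\frac N{\dim\cU}\qquad\text{and}\qquad\frac K{1+\rho}\left(1+\frac1h\right)^{(M-1)(T-1)r}.
\end{equation}
As $h\to\infty$, we have $\limsup N/\dim\cU\leq\rho$. So the storage is at most $\rho^2/(1+\rho)+o(1)$ and the download is at most $K/(1+\rho)+o(1)$. Both the storage and the answers are $\F_p$-linear. This proves \eqref{eq:ach}.\hfill$\square$

\section{Conclusion}\label{sec:con}
The capacity formula \eqref{eq:LJ} extends exactly to every storage budget with one combination, and to every number of combinations with unlimited storage. When both vary, the tradeoff for large supports follows the quadratic law \eqref{eq:limit}.

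Three questions remain for $T\geq2$ and $\alpha>1/2$. First, we have not proved \eqref{eq:conlin} when the storage and the answers are both nonlinear. For such schemes our bounds are \eqref{eq:conall} and $D\geq\min_{a\leq\min(\alpha,1)}\Phi(a)$. Second, the exact tradeoff for a fixed $M$ is open in general. Third, the limit \eqref{eq:limit} is established only for $K\geq4TM$. When $M/K$ is larger, Theorem~\ref{thm:many} shows that a different scheme can do better, and the best use of limited storage there is unknown.

\appendix[Proof of Lemma \ref{lem:select}]
Put $\cX=\cC^T$, which has dimension $T\kappa=\rho r$. Its coordinate functionals are $z_{t\ell}$, for $t\in[T]$ and $\ell\in[r]$. Let $\cX'\subseteq\cX$ be an $\F_p$-subspace of dimension $a$. We first show that the $r$ forms $\sum_ty_t^\ell z_{t\ell}$ have rank at least $a/\rho$ on $\cX'$, over the field $\F_p(y)$.

Rescaling a form does not change the rank, so we may treat $y_1^\ell$ as an indeterminate as well. Specializing the indeterminates cannot increase the rank. It therefore suffices to choose at least $a/\rho$ functionals that are independent on $\cX'$, with at most one from each set $A_\ell=\{z_{1\ell},\dots,z_{T\ell}\}$. By Rado's theorem in its defect form \cite{Rado,Oxley}, the largest number that can be chosen is
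\[
\min_{I\subseteq[r]}\big(\operatorname{rk}(I)+r-|I|\big),
\]
where $\operatorname{rk}(I)$ is the rank of $\bigcup_{\ell\in I}A_\ell$ on $\cX'$.

If $|I|\geq\kappa$, then $\operatorname{rk}(I)=a$, because $\cC$ is MDS. If $|I|<\kappa$, the common kernel of these functionals in $\cX$ has dimension $T(\kappa-|I|)$. Then $\operatorname{rk}(I)\geq\operatorname{rk}(I)/T\geq a/T-\kappa+|I|$, and so
\[
\operatorname{rk}(I)+r-|I|\geq\frac aT+r-\kappa=\frac aT+T\kappa\left(\frac1\rho-\frac1T\right)\geq\frac a\rho.
\]
This proves the rank bound.

An element of $\cP\otimes\cX'\cong\cP^a$ in the kernel of $\beta$ solves a linear system of rank at least $a/\rho$. It is thus determined by at most $a(1-1/\rho)$ of its entries, and there are at most $p^{Na(1-1/\rho)}$ such elements. Every tensor of rank $a$ in $\cP\otimes\cX$ lies in $\cP\otimes\cX'$ for one of at most $p^{T\kappa a}$ subspaces $\cX'$ of dimension $a$.

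Let $\cU$ be the kernel of a uniformly random linear map $\cP\to\F_p^c$, where $c=\lceil N(1-1/\rho)\rceil+T\kappa+1$. A tensor of rank $a$ lies in $\cU\otimes\cX$ exactly when $a$ given independent polynomials lie in $\cU$. This has probability $p^{-ca}$. The expected number of nonzero elements of $\cU\otimes\cX$ in the kernel of $\beta$ is therefore at most $\sum_{a=1}^{T\kappa}p^{-a}<1$. Some choice of $\cU$ has none, and $\dim\cU\geq N-c\geq N/\rho-T\kappa-2$.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{CGKS} B. Chor, E. Kushilevitz, O. Goldreich, and M. Sudan, ``Private information retrieval,'' \emph{J. ACM}, vol. 45, no. 6, 1998.
\bibitem{SJ} H. Sun and S. A. Jafar, ``The capacity of private information retrieval,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, no. 7, 2017.
\bibitem{Kadhe} S. Kadhe, B. Garcia, A. Heidarzadeh, S. El Rouayheb, and A. Sprintson, ``Private information retrieval with side information,'' arXiv:1709.00112.
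\bibitem{HKS} A. Heidarzadeh, F. Kazemi, and A. Sprintson, ``The role of coded side information in single-server private information retrieval,'' arXiv:1910.07612.
\bibitem{LJ} Y. Lu and S. A. Jafar, ``On single server private information retrieval with private coded side information,'' arXiv:2202.07693.
\bibitem{GW} V. Guruswami and M. Wootters, ``Repairing Reed--Solomon codes,'' arXiv:1509.04764.
\bibitem{CJ} V. R. Cadambe and S. A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 8, 2008.
\bibitem{CJMRS} V. R. Cadambe, S. A. Jafar, H. Maleki, K. Ramchandran, and C. Suh, ``Asymptotic interference alignment for optimal repair of MDS codes in distributed storage,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 5, 2013.
\bibitem{GJ} T. Gou and S. A. Jafar, ``Degrees of freedom of the $K$ user $M\times N$ MIMO interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 12, 2010.
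\bibitem{KJ} S. R. Krishnamurthy and S. A. Jafar, ``On the capacity of the finite field counterparts of wireless interference networks,'' arXiv:1304.7745.
\bibitem{HC} S.-N. Hong and G. Caire, ``On interference networks over finite fields,'' arXiv:1308.0870.
\bibitem{PK} N. Prakash and M. N. Krishnan, ``The storage-repair-bandwidth trade-off of exact repair linear regenerating codes for the case $d=k=n-1$,'' arXiv:1501.03983.
\bibitem{Sasi} B. Sasidharan, N. Prakash, M. N. Krishnan, M. Vajha, K. Senthoor, and P. V. Kumar, ``Outer bounds on the storage-repair bandwidth tradeoff of exact-repair regenerating codes,'' arXiv:1606.04467.
\bibitem{Tian} C. Tian, ``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes,'' arXiv:2611.40189, 2026.
\bibitem{ZY} Z. Zhang and R. W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, no. 4, 1998.
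\bibitem{DGWWR} A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, and K. Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 9, 2010.
\bibitem{Rado} R. Rado, ``A theorem on independence relations,'' \emph{Quart. J. Math.}, vol. 13, 1942.
\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, 2nd ed. Oxford University Press, 2011.
\end{thebibliography}
\end{document}
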